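\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Direct Urca emissivity of ungapped quark matter\\ from the equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The direct Urca emissivity of ungapped quarks is expressed through the equation of state, under the usual regularity assumptions at the Fermi surface. The results are: (1) At leading order in the electron chemical potential $\mu_e$ and to all orders in $\alpha_s$, the threshold and the emissivity are fixed by the Fermi momentum and the isospin susceptibility. This covers both channels of neutral three-flavor matter in the normal phase, and the unpaired light quarks of the 2SC phase. (2) Magnetic gluons leave the $T^6$ law unchanged at every order of the ladder expansion, so the proposed $\ln^2T$ enhancement is absent. (3) The standard emissivity of order $\alpha_s$ is too large by a factor of two at small $\mu_e$. The corrected coefficient is given for any $\mu_e$, and the complete term of order $\alpha_s^2$ for small $\mu_e$.
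\end{abstract}

\section{Introduction}

A young compact star loses its heat mostly to neutrinos, so its thermal history probes the low energy excitations in its core [for a review, see \cite{YP}]. The core may contain quark matter, in the normal phase or in a color superconducting one \cite{ASRS}. If ungapped quarks are present, the fastest cooling comes from the direct Urca processes $u+e\to f+\nu_e$ and $f\to u+e+\bar\nu_e$, with $f=d,s$.

Free massless quarks have no phase space for these processes. Iwamoto \cite{Iwamoto} noticed that it is opened by the reduction of the Fermi momenta, $p_f=(1-\kappa)\mu_f$ with $\kappa=2\alpha_s/(3\pi)$ \cite{BC}. Sch\"afer and Schwenzer \cite{SS} added the effect of unscreened magnetic gluons and obtained the emissivity
\begin{equation}
\mathcal E_d=\frac{457}{630}\,\alpha_sG_F^2\cos^2\theta_C\,\mu_u\mu_d\mu_eT^6
\left(1+\frac{4\alpha_s}{9\pi}\ln\frac{\Lambda}{T}\right)^2,
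\label{old}
\end{equation}
where $\Lambda$ is of the order of the Debye mass $m_D$. The prefactor is Iwamoto's result. It normalizes the rates in color superconductors \cite{SSW} and is still used in cooling codes \cite{NA}. Further terms in the last factor were computed in Ref.~\cite{Adhya}. Wang \cite{Wang} bounded the $u$ quark abundance needed for the processes, and discussed the density dependence of $\kappa$ in QCD and in the NJL model at lowest order in the interaction [see also \cite{WWW}]. In these works a corrected dispersion relation is combined with a tree level matrix element.

In this paper we fix the matrix element by Ward identities. The main result is Eq.~(\ref{main}), in which the strong interaction enters only through the Fermi momentum and one thermodynamic ratio. It corrects both factors of Eq.~(\ref{old}), and it gives the next order in $\alpha_s$ from the known three-loop pressure.

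Several ingredients come from earlier work. The static Ward identities are those of Fermi liquid theory \cite{NL}. Mass enhancement is known to drop out of the response at frequencies $\omega\ll v_Fq$ for electrons coupled to phonons \cite{PK,Holstein} or to a gauge field in two dimensions \cite{KFWL}. Current conservation was imposed on the nucleon Urca process in mean field theory in Ref.~\cite{Leinson}, and weak rates of quark matter were obtained from holographic current correlators in Ref.~\cite{Hoyos}. The closest QCD calculation is that of Heikinheimo et al.~\cite{HLPRT}. They computed the order $\alpha_s$ correction to the nonleptonic rate and found no $\ln T$ enhancement in it. They left the semileptonic rates open.

\section{Phase space and isospin susceptibility}

We take massless $u$ and $d$ quarks in $\beta$ equilibrium, $\mu_d=\mu_s=\mu_u+\mu_e$ with $\mu_e>0$, and neglect electromagnetic corrections. The Fermi momenta are $p_u,p_d,p_s$ and $p_e=v_e\mu_e$, where $v_e$ is the electron velocity. We consider two phases in which the chiral symmetry of the light quarks is unbroken. The normal phase has $N=3$ ungapped colors, and the two-flavor superconducting (2SC) phase has $N=1$. In the normal phase $T$ is understood to be above the pairing temperature, which vanishes to all orders in $\alpha_s$.

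By the \emph{symmetric point} we mean the state with $\mu_e=0$, and also $m_s=0$ when three flavors are treated. It has a common chemical potential $\mu$, a common Fermi momentum $p_F$, and the symmetry $SU(n_f)_L\times SU(n_f)_R$, with $n_f=2$ in the 2SC phase. Neutral three-flavor matter in the normal phase lies close to this point: for free quarks $\mu_e/\mu\approx m_s^2/(4\mu^2)\sim10^{-2}$. We always take $T\to0$ first. The limit of small $\mu_e$ is then taken at fixed $\alpha_s$ and $v_e$.

Luttinger's theorem \cite{Luttinger}, applied to the unbroken isospin charge, gives $n_d-n_u=N(p_d^3-p_u^3)/(3\pi^2)$. At the symmetric point we therefore have
\begin{equation}
c\equiv\lim_{\mu_e\to0}\frac{p_d-p_u}{\mu_e}=\frac{\pi^2\chi}{Np_F^2},
\qquad
\chi=\frac{\partial^2P}{\partial\mu_u^2}-\frac{\partial^2P}{\partial\mu_u\partial\mu_d},
\label{c}
\end{equation}
where $P$ is the pressure. Thus $c>0$ is the isospin susceptibility in units of its value for free massless quarks with the same $p_F$.

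For three flavors in the normal phase, electric neutrality reads $2p_u^3=p_d^3+p_s^3+p_e^3$. Expanding it gives
\begin{equation}
p_s-p_u=-(p_d-p_u)+O(\mu_e^2/p_F).
\label{neutral}
\end{equation}
Let $\theta_f$ be the angle between the $u$ quark and the electron in channel $f$. The neutrino momentum is of order $T$, so $p_f^2=p_u^2+p_e^2+2p_up_e\cos\theta_f$. For small $\mu_e$ this becomes
\begin{equation}
v_e\cos\theta_d=c,\qquad v_e\cos\theta_s=-c.
\label{angles}
\end{equation}
Both channels are therefore open for
\begin{equation}
c<v_e,
\label{threshold}
\end{equation}
and closed for $c>v_e$. With massless electrons, direct Urca processes are allowed when the interaction lowers the isospin susceptibility at fixed $p_F$. At finite $\mu_e$ the two thresholds are split by the last term of Eq.~(\ref{neutral}), so the statement for the $s$ channel requires $\mu_e/p_F\ll|v_e-c|$.

\section{Neutrino emissivity and the static weak vertex}

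In terms of left-handed two-component fields, with $\bar\sigma^\mu=(1,-\boldsymbol\sigma)$, the Fermi interaction is
\[
H_I=2\sqrt2\,G_F\sum_fV_f\,j_f^\mu\,\psi_\nu^\dagger\bar\sigma_\mu\psi_e+\mathrm{h.c.},
\qquad j_f^\mu=\psi_f^\dagger\bar\sigma^\mu\psi_u,
\]
where $V_d=\cos\theta_C$ and $V_s=\sin\theta_C$. We measure quark energies from their chemical potentials, and write the Fourier transform of $\langle j_f^{\mu\dagger}j_f^\nu\rangle$ as $2[1+n_B(\omega)]\rho_f^{\mu\nu}(\omega,\mathbf q)$. Here $n_B$ and $n_F$ denote the Bose and Fermi functions. The golden rule for electron capture gives
\begin{equation}
\mathcal E_f^{\rm cap}=16G_F^2V_f^2\int\frac{d^3k_e\,d^3k_\nu}{(2\pi)^6}\,
E_\nu\,n_F(\omega+E_\nu)[1+n_B(\omega)]\sum_{\rm spin}l_\mu^*l_\nu\,\rho_f^{\mu\nu},
\label{golden}
\end{equation}
with $\omega=E_e-\mu_e-E_\nu$ and $\mathbf q=\mathbf k_e-\mathbf k_\nu$. The lepton current $l_\mu$ is built from spinors of unit norm. Note that $\omega\sim T$, while $q\approx p_e\gg T$.

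By rotational symmetry the inverse propagator $S_f^{-1}$ of a left-handed quark is diagonal in helicity. Let $\Phi_f(\varepsilon,p)$ be its eigenvalue on the negative helicity spinor $\eta_f$. For a free quark $\Phi_f=\varepsilon+\mu_f-p$. The other eigenvalue belongs to antiquarks and does not vanish at the Fermi surface. Let $\Gamma^\mu$ be the full vertex of $j_f^\mu$. We make two assumptions.

(A) The function $\Phi_f$, its momentum derivative, and $\Gamma^\mu$ at $q\neq0$ have finite limits when all frequencies and $T$ go to zero. These static limits are continuous in the momenta (including $q\to0$), in the chemical potentials and in $m_s$. Moreover $\Phi_f(0,p)$ is differentiable in the chemical potentials and has a simple zero at $p_f$, with slope $-w_f<0$.

(B) Cuts of the current correlator through additional gluons or particle-hole pairs vanish faster than $\omega$ when $\omega\sim T\to0$.

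These are the usual premises of microscopic Fermi liquid theory \cite{NL}. The discontinuity of a Fermi liquid vertex at small $q$ concerns the ratio $\omega/q$ and does not affect (A). Indeed, at $\omega=0$ the particle-hole factor $[n_F(\xi_u)-n_F(\xi_f)]/(\xi_u-\xi_f)$ tends to $-\delta(\xi_u)$ however the energy difference $\xi_f-\xi_u$ goes to zero. In (B), each additional excitation brings an energy integral over a range of order $T$. The unpaired quarks of the 2SC phase couple only to screened gluons and form an ordinary Fermi liquid \cite{SS}. The normal phase is examined in Sec.~\ref{sec:magnetic}. We do not assume that $\partial\Phi_f/\partial\varepsilon$ is finite, so a term $\varepsilon\ln|\varepsilon|$ in the self-energy is allowed.

By (B) only the cut through one quark and one hole remains,
\begin{align*}
\rho_f^{\mu\nu}\simeq{}&\pi N\int d\varepsilon\,[n_F(\varepsilon)-n_F(\varepsilon+\omega)]\\
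&\times\int\frac{d^3p}{(2\pi)^3}\,(\eta_f^\dagger\Gamma^\mu\eta_u)^*(\eta_f^\dagger\Gamma^\nu\eta_u)\,
A_u(\varepsilon,p)A_f(\varepsilon+\omega,|\mathbf p+\mathbf q|),
\end{align*}
where $A_f=-\pi^{-1}\mathrm{Im}(1/\Phi_f)$. A massive $s$ quark can also appear with the other helicity, but that term vanishes relative to this one as $m_s\to0$. By (A), $A_f$ tends to $\delta(p-p_f)/w_f$ as a distribution in $p$. The $\varepsilon$ integral then equals $\omega$. When the Fermi momenta form a triangle,
\[
\int d^3p\,\delta(p-p_u)\,\delta(|\mathbf p+\mathbf q|-p_f)=\frac{2\pi p_up_f}{q}.
\]
Hence
\begin{equation}
\rho_f^{\mu\nu}\simeq\frac{Np_up_f}{4\pi q}\,\omega\,\overline{J^{\mu*}J^\nu},
\qquad
J^\mu=\frac{\eta_f^\dagger\Gamma^\mu\eta_u}{\sqrt{w_uw_f}},
\label{rho}
\end{equation}
where $\Gamma^\mu$ is now the static vertex and the bar averages over the azimuth around $\mathbf q$.

We choose the $z$ axis along the electron momentum. The electron spin sum gives $(1-v_e\sigma^3)/2$, and the neutrino projector averages to $1/2$. The average of $\sum|l_\mu J^\mu|^2$ over neutrino directions is therefore
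\begin{equation}
W_f=\frac14\mathrm{Tr}\left[(J^0+\boldsymbol\sigma\cdot\mathbf J)(1-v_e\sigma^3)(J^0+\boldsymbol\sigma\cdot\mathbf J)^\dagger\right].
\label{W}
\end{equation}
The energy integrals in Eq.~(\ref{golden}) are
\begin{align*}
\int d\omega\,\omega\,[1+n_B(\omega)]\,n_F(\omega+E)&=\tfrac12(E^2+\pi^2T^2)\,n_F(E),\\
\int_0^\infty dE\,\tfrac12E^3(E^2+\pi^2T^2)\,n_F(E)&=\frac{457\pi^6}{5040}T^6 .
\end{align*}
Quark decay has the conjugate matrix element and the same integrals after $\omega\to-\omega$, so it doubles the result. Including the factor $p_e\mu_e/(2\pi^2)^2$ from the lepton measures, we obtain
\begin{equation}
\mathcal E_f=\frac{457\pi}{2520}\,NG_F^2V_f^2\,p_up_f\,\mu_eT^6\,W_f .
\label{master}
\end{equation}
For the $d$ channel this holds at any $\mu_e$ for which the triangle exists.

\section{Weak vertex from Ward identities}

By (A), at leading order in $\mu_e$ we may evaluate $J^\mu$ at the symmetric point with $\mathbf q\to0$. There the static vertex is the equilibrium response to a constant source $a_\mu\psi^\dagger\bar\sigma^\mu t\psi$,
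\[
\delta S^{-1}=a_\mu\,t\,\Gamma^\mu,
\]
where $t$ is a traceless flavor matrix. The symmetry $SU(n_f)_L$ makes $\Gamma^\mu$ the same for all such $t$. The flavor changing vertex can thus be computed with a diagonal $t$, whose entries we call $t_f$.

A constant spatial source is removed by a phase rotation of the left-handed fields. The rotation has no gluonic anomaly since $t$ is traceless. It also leaves the 2SC condensate invariant, since the condensate is a singlet of $SU(2)_L$. Its only effect is the shift $\mathbf p\to\mathbf p+t_f\mathbf a$. Therefore $\Gamma^i=-\partial S^{-1}/\partial p^i$, and on the Fermi surface
\[
\eta^\dagger\Gamma^i\eta=-\frac{\partial\Phi}{\partial p^i}=w\,\hat p^i .
\]

A constant $a_0$ shifts the left-handed chemical potentials by $t_fa_0$. We may shift the right-handed ones by the same amount. That extra source is in the adjoint representation of $SU(n_f)_R$, so it cannot change the left-handed propagator at first order. Equation~(\ref{c}) then gives $\partial p_f/\partial a_0=c\,t_f$. Differentiating $\Phi_f(0,p_f(a_0);a_0)=0$, we find
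\[
\eta^\dagger\Gamma^0\eta=w\,c .
\]

The slope $w$ cancels in Eq.~(\ref{rho}), and we are left with
\begin{equation}
J^\mu=(c,\hat{\mathbf p}).
\label{J}
\end{equation}
As a check, the physical four-momentum transfer is $q^\mu=(\mu_e,\mathbf q)$, and Eq.~(\ref{angles}) gives $q_\mu J^\mu=0$ in the $d$ channel. This is required by current conservation. In the $s$ channel $q_\mu J^\mu=2c\mu_e$, which is of order $m_s^2$ as expected from the mass term.

Inserting Eq.~(\ref{J}) into Eq.~(\ref{W}) gives $W_f=(1+c^2-2c\,v_e\cos\theta_f)/2$. With Eq.~(\ref{angles}),
\[
W_d=\tfrac12(1-c^2),\qquad W_s=\tfrac12(1+3c^2).
\]
The emissivity of neutral three-flavor matter in the normal phase is then
\begin{equation}
\boxed{\;\mathcal E=\frac{457\pi}{1680}\,G_F^2\,p_F^2\,\mu_eT^6
\left[(1-c^2)\cos^2\theta_C+(1+3c^2)\sin^2\theta_C\right]\;}
\label{main}
\end{equation}
for $c<v_e$. For $c>v_e$ there is no $T^6$ term. No expansion in $\alpha_s$ has been made, and the relative corrections vanish with $T$ and $\mu_e$.

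The first term of Eq.~(\ref{main}) does not use neutrality. It also gives the leading small $\mu_e$ emissivity of two-flavor matter. For the $d$ channel of the 2SC phase it is to be divided by three, with $p_F$ the Fermi momentum of the unpaired quarks and $N=1$ in Eq.~(\ref{c}).

\section{Magnetic gluons in normal quark matter}
\label{sec:magnetic}

Equation~(\ref{main}) contains no logarithm of $T$, in contrast to Eq.~(\ref{old}). We now test this directly with the magnetic gluons, which are the source of non-Fermi liquid behavior. In Coulomb gauge their Euclidean, retarded and advanced propagators at low frequency are
\[
D=\frac{k}{k^3+\lambda^2k+\pi m_D^2|k_4|/4},\qquad
D^{R,A}=\frac{k}{k^3+\lambda^2k\mp i\pi m_D^2k_0/4}.
\]
The infrared cutoff $\lambda$ may be taken to be the magnetic scale $g^2T$. Any other power of $T$ leads to the same conclusions.

We first check (A) at one loop. The two quark propagators in the static vertex carry the same frequency $k_4$. Their poles lie on the same side of the momentum contour, so a singularity can only come from small $k$. Let $\mathbf v,\mathbf v'$ be the two quark directions and $\vartheta<\pi$ the angle between them. For $k\gg|k_4|$ the quark propagators supply $1/k^2$, which cancels the measure. The remaining angular and radial integrals are
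\begin{align*}
\int\frac{d\Omega_k}{4\pi}\,
\frac{\mathbf v\cdot\mathbf v'-(\mathbf v\cdot\hat{\mathbf k})(\mathbf v'\cdot\hat{\mathbf k})}
{(\mathbf v\cdot\hat{\mathbf k}\mp i0)(\mathbf v'\cdot\hat{\mathbf k}\mp i0)}&=-(1+\vartheta\cot\vartheta),\\
\int_0^\infty dk\,D&\le\frac{2\pi}{3\sqrt3}\left(\frac{\pi m_D^2|k_4|}{4}\right)^{-1/3}.
\end{align*}
The first follows from a Feynman parameter and from the average $-1/\mathbf u^2$ of $(\mathbf u\cdot\hat{\mathbf k}\mp i0)^{-2}$. The product is integrable at $k_4=0$ and continuous at $\vartheta=0$. So the static vertex is infrared finite and continuous. The same holds for $w$, which corresponds to $\vartheta=0$.

We next turn to the frequency dependence. It was shown in Ref.~\cite{SS2} that the low energy Green functions have an expansion in $(\omega/m_D)^{1/3}$, in which only planar abelian ladders with full quark propagators may need resummation. We keep these diagrams at finite $T$, for $q\ll p_F$, and omit the finite static renormalizations. Following Refs.~\cite{PK,Holstein}, we evaluate the gluon momentum between points of the Fermi surface, $k=p_F|\hat{\mathbf p}-\hat{\mathbf p}'|$. We define
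\[
K=\frac{g^2C_Fp_F^2}{2\pi^2}D,\qquad b=qz-(p_f-p_u),\qquad z=\hat{\mathbf p}\cdot\hat{\mathbf q},
\]
with $C_F=4/3$, and denote averages over $\hat{\mathbf p}$ and $\hat{\mathbf p}'$ by $\langle\cdots\rangle$ and $\langle\cdots\rangle'$.

The self-energy replaces a Matsubara frequency $\omega_n$ by
\[
\tilde\omega(\omega_n)=\omega_n+\pi T\sum_{n'}\mathrm{sgn}(\omega_{n'})\,\langle K(\omega_n-\omega_{n'})\rangle' .
\]
This contains the term $(C_F\alpha_s/3\pi)\,\omega_n\ln(\Lambda/|\omega_n|)$ on which Eq.~(\ref{old}) is based. Take an external frequency $\Omega>0$. The radial integral of the two quark propagators vanishes unless $-\Omega<\omega_n<0$. In this window it equals $2\pi i/[i\tilde\omega(\omega_n+\Omega)-i\tilde\omega(\omega_n)-b]$. If $\phi_n^\nu$ is the ladder vertex divided by the last denominator, the ladder equation reads
\[
(i\Omega-b)\phi_n^\nu(\hat{\mathbf p})
+2\pi iT\sum_{-\Omega<\omega_{n'}<0}\left\langle K\,[\phi_n^\nu(\hat{\mathbf p})-\phi_{n'}^\nu(\hat{\mathbf p}')]\right\rangle'=J^\nu(\hat{\mathbf p}).
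\]
We write the sum as a contour integral around the window, which is cut along the line where the gluon frequency is real. Continuing $i\omega_n\to\varepsilon$ and $i\Omega\to\omega+i0$ gives
\begin{gather}
(\omega+i0-b+\mathcal C)\phi^\nu=J^\nu,\qquad
\mathcal C\phi=\int d\varepsilon'\left\langle\mathcal K\,[\phi(\varepsilon,\hat{\mathbf p})-\phi(\varepsilon',\hat{\mathbf p}')]\right\rangle',\nonumber\\
\mathcal K=(K^R-K^A)[n_B(k_0)+n_F(\varepsilon')]+K^A[n_F(\varepsilon')-n_F(\varepsilon'+\omega)],
\label{kernel}\\
\rho^{\mu\nu}=-\frac{Np_F^2}{2\pi^2}\,\mathrm{Im}\int d\varepsilon\,[n_F(\varepsilon)-n_F(\varepsilon+\omega)]\,\langle J^\mu\phi^\nu\rangle,\nonumber
\end{gather}
where $k_0=\varepsilon'-\varepsilon$. Let $\rho_r$ be the term of order $\mathcal C^r$. The term $\rho_0$ reproduces Eq.~(\ref{rho}). The others could be large only through the $r+1$ denominators $\omega+i0-b$.

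These denominators can be kept away from zero by a complex deformation, as in the method of complex scaling \cite{AC}. In all $r+1$ angular integrals we substitute, at fixed azimuth,
\[
z\to z_\tau=\frac{z+\tau}{1+\tau z},\qquad\text{so that}\qquad
k^2\to\frac{(1-\tau^2)\,k^2}{(1+\tau z)(1+\tau z')}.
\]
For real $\tau$ this is a change of variables, and the integral does not depend on $\tau$. The integral is also analytic for $|\tau|\le1/10$, $\mathrm{Im}\,\tau\le0$, for two reasons. First, $\mathrm{Im}\,z_\tau=(1-z^2)\,\mathrm{Im}\,\tau/|1+\tau z|^2\le0$, so no quark pole is crossed. Second, the phase of $k$ stays below $0.11$, so the modulus of each gluon denominator exceeds a constant times $k^3+\lambda^2k+m_D^2|k_0|$.

We may therefore set $\tau=-i/10$. Then $z_\tau$ runs from $-1$ to $1$ along a circular arc below the real axis. In an open channel,
\[
\Delta\equiv q-|p_f-p_u|>0 .
\]
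For $|\omega|<\Delta/2$ the zero of $\omega-b$ lies inside $(-1,1)$, at least $\Delta/(2q)$ from either end. On the arc, every quark denominator thus exceeds a constant times $\Delta$.

It remains to bound $\mathcal C$. Put $L=\ln(p_F/\lambda)$. Using $\langle\cdots\rangle'=\int_0^{2p_F}k\,dk\,(\cdots)/(2p_F^2)$ and the bound on the gluon denominators, we have
\[
\langle|K^A|\rangle'\lesssim\alpha_sL,\qquad
\langle|K^R-K^A|\rangle'\lesssim\alpha_s\min\left(1,\frac{m_D^2|k_0|}{\lambda^3}\right).
\]
The thermal factors in Eq.~(\ref{kernel}) confine $\varepsilon'$ between $0$ and $\varepsilon$, or between $0$ and $-\omega$, up to exponential tails of width $T$. By the second bound, the pole of $n_B$ contributes at most of order $\alpha_sTL$. So if $|\phi|\le(1+|\varepsilon|/T)^j$, then
\[
|\mathcal C\phi|\lesssim\alpha_sTL\,(1+|\varepsilon|/T)^{j+1}.
\]
The final $\varepsilon$ integral converges exponentially, and we obtain
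\begin{equation}
|\rho_r|\le C_r\,\frac{p_F^2|\omega|}{\Delta}\left(\frac{\alpha_sTL}{\Delta}\right)^r,
\label{bound}
\end{equation}
where $C_r$ grows at most polynomially with $|\omega|/T$. Every logarithm comes with a factor of $T$. No term of the form $T^6(\alpha_s\ln T)^r$ occurs at any order $r\geq1$.

The origin of the difference from Eq.~(\ref{old}) is the following. The two quasiparticle densities of states do give $\ln^2T$, but the two wave function factors $Z$ remove it. In Ref.~\cite{SS} the factors of $Z$ were cancelled instead against the vertex, which has a logarithm for time-like transfer \cite{BLR}. The frequency relevant to that distinction is measured from the two Fermi surfaces. It is $\omega\sim T\ll q$, so the vertex is in its static regime.

We have thus checked (A) at one loop, and Eq.~(\ref{rho}) at all orders for the diagrams which carry the non-Fermi liquid logarithms. For the remaining diagrams (A) and (B) are assumptions, as they are in Landau's theory.

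\section{Neutrino emissivity in weak coupling}

We now consider the $d$ channel in the normal phase, with massless electrons. At leading order $\mu_e/\mu$ need not be small. Equation~(\ref{W}) becomes
\[
W_d=\tfrac12|J^0-J^3|^2+\tfrac12|J^1-iJ^2|^2 .
\]
The tree level current $J^\mu=\eta_d^\dagger\bar\sigma^\mu\eta_u$ gives
\[
W_d=1-\cos\theta_d=\frac{(p_u+p_e)^2-p_d^2}{2p_up_e}\simeq\kappa\,\frac{\mu_d}{\mu_u}.
\]
The tree amplitude is of order $\sqrt{\alpha_s}$. Loop corrections to the static $J^\mu$ are of order $\alpha_s$, up to $\ln\alpha_s$, and do not contribute at this order. Equation~(\ref{master}) then yields
\begin{equation}
\mathcal E_d=\frac{457}{1260}\,\alpha_sG_F^2\cos^2\theta_C\,\mu_d^2\,\mu_eT^6 .
\label{LO}
\end{equation}
For small $\mu_e$ this agrees with Eq.~(\ref{main}) at $c=1-\kappa$. It is half the prefactor of Eq.~(\ref{old}).

The factor of two can be traced. Equation~(\ref{old}) follows from the spin sum $(P_u\cdot P_e)(P_d\cdot P_\nu)$ with $P_u=(\mu_u,\mathbf p_u)$. With $v=p_u/\mu_u=1-\kappa$, this amounts to using
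\[
W_d\to1-v\cos\theta_d=\frac{1+v}{2}(1-\cos\theta_d)+\frac{1-v}{2}(1+\cos\theta_d).
\]
At small $\mu_e$ each term equals $\kappa$, and Eq.~(\ref{master}) then gives $457/630$. In the second term the left-handed field annihilates a quark of positive helicity on the Fermi surface, which requires a Dirac mass. The medium mass responsible for $\kappa$ preserves chirality \cite{Weldon}, so the pole of the left-handed propagator has only negative helicity. The second term is therefore absent.

For the next order we only need $c$. The pressure of $n_f$ massless flavors at $T=0$ is known to three loops \cite{FM}. With $a=\alpha_s(\bar\Lambda)/\pi$ in the $\overline{\rm MS}$ scheme, Eqs.~(5.4)--(5.6) of Ref.~\cite{Vuorinen} read
\begin{align*}
P={}&\frac1{4\pi^2}\Big[(1-2a)\sum_f\mu_f^4-\frac{a^2}{2}U\Big],\\
U={}&\sum_f\mu_f^4\Big(A+2\beta_0\ln\frac{\bar\Lambda}{\mu_f}\Big)+BM^4
-2M^2\sum_f\mu_f^2\ln\frac{\mu_f^2}{M^2}+\frac23\sum_{f>g}h(\mu_f,\mu_g),\\
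h(x,y)={}&(x-y)^4\ln\frac{|x^2-y^2|}{xy}+4xy(x^2+y^2)\ln\frac{(x+y)^2}{xy}-(x^4-y^4)\ln\frac xy .
\end{align*}
(The first exponent in $h$ is printed as 2 in the arXiv version; dimensions require 4.) Here $M^2=\sum_f\mu_f^2$, $\beta_0=11-2n_f/3$, and
\begin{gather*}
A=36-\tfrac{50}{3}\ln2-\left(\tfrac{22}{9}-\tfrac43\ln2\right)n_f,\qquad B=2\ln(a/4)+B_0,\\
B_0=-\tfrac{22}{3}+\tfrac{16}{3}(1-\ln2)\ln2+\tfrac23\pi^2-0.856383=-0.47561 .
\end{gather*}

We set $\mu_{d,u}=\mu(1\pm\zeta)$, keep the other flavors at $\mu$, and expand $U=\mu^4(n_fU_0+\zeta^2U_2+\cdots)$. The expansion of $h$ needs
\begin{gather*}
h(1+\zeta,1-\zeta)\simeq16\ln2-8\zeta^2,\\
h(1+\zeta,1)+h(1-\zeta,1)\simeq32\ln2+(48\ln2-4)\zeta^2 .
\end{gather*}
With $\ell=\ln(\bar\Lambda/\mu)$, the four terms of $U$ give in turn
\begin{align*}
U_0={}&(A+2\beta_0\ell)+n_fB+2n_f\ln n_f+\tfrac{16}{3}(n_f-1)\ln2,\\
U_2={}&[12(A+2\beta_0\ell)-14\beta_0]+4n_fB+8n_f(\ln n_f-1)\\
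&+[32(n_f-2)\ln2-\tfrac83n_f]\\
={}&12U_0-14\beta_0-16n_f\left[\ln(n_fa)+\tfrac12B_0+\tfrac23\right].
\end{align*}
The coefficient of $\zeta^2$ in $P$ is $\chi\mu^2$. The density of one flavor and the susceptibility are therefore
\[
n=\frac{\mu^3}{\pi^2}\Big[1-2a-\frac{a^2}{4}(2U_0-\beta_0)\Big],\qquad
\chi=\frac{3\mu^2}{\pi^2}\Big[1-2a-\frac{a^2}{24}U_2\Big].
\]
From $p_F=(\pi^2n)^{1/3}=(1-\kappa)\mu$ and $c=\chi p_F/(3n)$ we find
\begin{align}
\kappa&=\frac{2a}{3}+\frac{a^2}{3}\left[\beta_0\ell+n_f\ln(n_fa)+8.959-0.369\,n_f\right],\\
1-c&=\frac{2a}{3}+\frac{a^2}{3}\left[\beta_0\ell-n_f\ln(n_fa)-2.041-0.560\,n_f\right].
\end{align}
The two agree only at first order, and their $a^2\ln a$ terms have opposite signs. At second order each Fermi momentum depends on the chemical potentials of all flavors through screening. The phase space is then measured by $1-c$, and can no longer be obtained from a single function $\kappa(\mu)$ as in Refs.~\cite{Wang,WWW}.

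Inserting $c$ into Eq.~(\ref{main}) gives the emissivity at next-to-leading order,
\begin{align}
\mathcal E_d={}&\frac{457}{1260}\,\alpha_sG_F^2\cos^2\theta_C\,p_F^2\,\mu_eT^6\nonumber\\
&\times\left\{1+\frac{\alpha_s}{2\pi}\left[\beta_0\ln\frac{\bar\Lambda}{\mu}
-n_f\ln\frac{n_f\alpha_s}{\pi}-2.708-0.560\,n_f\right]\right\}.
\label{NLO}
\end{align}
It is independent of $\bar\Lambda$ to this order, since $da/d\ln\bar\Lambda=-\beta_0a^2/2$. For $n_f=3$ and $\bar\Lambda=2\mu$ the factor in braces is $1+\alpha_s(0.316-0.477\ln\alpha_s)$, which equals $1.27$ at $\alpha_s=0.3$. At this coupling $1-c^2\approx0.16$ and $(1+3c^2)\sin^2\theta_C\approx0.18$. When the $s$ channel is open, it is thus as important as the $d$ channel in spite of the Cabibbo suppression.

Equation~(\ref{NLO}) holds for $T\ll\alpha_s\mu_e$ and at leading order in $\mu_e$. In neutral two-flavor matter, where $\mu_e/\mu_d\approx0.2$, Eq.~(\ref{LO}) is the full leading order result. The dependence of its correction on $\mu_e/\mu$ is not determined here.

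\end{document}
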